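# Exact equal opportunity from finite samples: optimal rates and the limits of group-blind learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chzhen, Denis, Hebiri, Oneto and Pontil proved that a plug-in classifier is asymptotically fair and asymptotically optimal under equal opportunity. We show that equal opportunity can hold exactly, on average over the training sample, for every distribution and sample size, and we determine the cost in accuracy. That cost is governed by the second difference of the accuracy–fairness curve. We obtain minimax rates without logarithmic gaps. They can be faster than $n^{-1/2}$, and unlabeled data cannot improve them. For equalized odds, several groups, and classifiers that cannot see the group, we characterize the distributions at which exact fairness and consistency are compatible.

## 1. Problem and results

### 1.1 Setting

Let $(X,S,Y)\sim P$, where the group $S$ takes $K\ge2$ values and $Y\in\{0,1\}$. A classifier sees $W=(X,S)$ in the *aware* setting and $W=X$ in the *blind* setting. It predicts 1 with probability $g(W)\in[0,1]$. Let $\mu$ be the law of $W$, write $\mu f=\int f\,d\mu$, and put $\eta(W)=P(Y=1\mid W)$. The misclassification risk is
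$$R(g)=P(Y=1)-\mu[(2\eta-1)g].$$

A fairness criterion specifies disjoint *cells*: $\{S=s,Y=1\}$ for equal opportunity, $\{S=s,Y=y\}$ for equalized odds, and $\{S=s\}$ for demographic parity. We consider all laws whose smallest cell probability $p$ is positive.

Let $Q_j$ be the law of $W$ in cell $j$. The *disparity* $D(g)\in\mathbb R^r$ lists the differences $Q_jg-Q_{j'}g$, where $j$ is a cell outside a fixed reference group and $j'$ is the corresponding cell of that group. Taking densities, we write $D(g)=\mu[\phi g]$. Define
$$T(u)=\min\{R(g):D(g)=u\},\qquad R^*=T(0).$$

A learner $\hat g$ is **exactly fair** if $E D(\hat g)=0$ for every $P$. For equal opportunity, this says that the prediction for a new individual is independent of $S$ given $Y=1$. As in conformal prediction, the probability includes the training data. An exactly fair learner satisfies $ER(\hat g)=R(E\hat g)\ge R^*$.

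The **basic setting** is that of [1]: aware equal opportunity with $S\in\{0,1\}$. There we put
$$\Omega(u)=T(u)+T(-u)-2T(0),\qquad |u|\le1 .$$

### 1.2 Best previous results

Below, $\beta$ is the Hölder smoothness of $\eta$, $d$ is the dimension, $\gamma$ is the margin exponent, and $\varepsilon_n=n^{-\beta/(2\beta+d)}$.

- Chzhen et al. [1] prove $E|D(\hat g)|\to0$ and $\limsup ER(\hat g)\le R^*$ in the basic setting. They assume an $L^1$-consistent estimator $\hat\eta$, continuity and positivity conditions on $\eta$ and $\hat\eta$, and a growing unlabeled sample. They leave other criteria and blind classifiers open.
- Li, Zou and Zhang [2] use order statistics to guarantee $|D(\hat g)|\le\alpha$ with high probability, for a tolerance $\alpha>0$. Xian and Zhao [3] treat general criteria, with risk controlled by $L^1$ errors and disparity controlled by a calibration error.
- Hou and Zhang [4] have the strongest rates we know for equal opportunity, aware or blind. They require $\alpha\gtrsim n^{-1/2}$. Their aware rate is $|\lambda^*|n^{-1/2}+\varepsilon_n^{1+\gamma}$, minimax up to logarithms, where $\lambda^*$ is the Lagrange multiplier. Besides the margin condition, their risk bound uses sup-norm estimates, a growth condition on the disparity, and a Bayes classifier that is either sufficiently fair or sufficiently unfair.
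- For demographic parity, Denis et al. [5] and Zeng, Cheng and Dobriban [6] obtain fast rates for a Lagrangian excess risk with asymptotically fair classifiers. The rates in [6] are minimax under a two-sided margin condition.
- Chzhen and Schreuder [7] obtain exact demographic parity in aware regression, using the randomized ranks of conformal prediction [8].

### 1.3 What is new

1. **Exact fairness with an oracle inequality** (Theorem 1). We keep the threshold family of [1] and choose its parameter as a sample median. The resulting learner is exactly fair, and its excess risk is bounded in terms of $\Omega$ for every $P$. The conclusion of [1] follows from $L^1$-consistency alone.
2. **Fewer assumptions at positive tolerance** (Theorem 2). For aware equal opportunity under the criterion of [4], we remove the three extra assumptions listed above.
3. **Matching lower bounds** (Theorems 3 and 4). At each nondegenerate $P$, every exactly fair learner has excess risk at least $\Omega(c/\sqrt n)$. The minimax excess risk is of order $\varepsilon_n^{1+\gamma}+n^{-1/2}$. It drops to $\varepsilon_n^{1+\gamma}$ when $\Omega(u)=O(u^2)$. The lower bounds hold even if $\mu$ is known.
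4. **A characterization for the other settings** (Theorem 5). For each criterion and any $K$, aware or blind, one exactly fair learner has the smallest possible limiting risk at every $P$. In the aware setting this limit is always $R^*$. In the blind setting it is $R^*$ when the constraints are linearly independent. Otherwise no exactly fair learner beats a constant.

The average over training samples cannot be dropped: the realized disparity of an accurate learner is at least of order $n^{-1/2}$ in the worst case. Our learners attain this order too. Our fast rates do not conflict with the lower bound of [4], which concerns a high-probability constraint.

## 2. Two lemmas

Put
$$\sigma=\min_{|\theta|_1=1}\mu(\theta\cdot\phi)_+,\qquad \ell_\theta=2\eta-1-\theta\cdot\phi .$$
Then
$$R(g)+\theta\cdot D(g)=P(Y=1)-\mu[\ell_\theta g].\tag{1}$$
The first lemma is the standard duality argument; compare [1, 4, 6].

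**Lemma 1.** Suppose $\sigma>0$. Then $T$ is convex and its domain contains $[-\sigma,\sigma]^r$. Let $g^*$ attain $T(0)$, let $-\theta^*$ be a subgradient of $T$ at $0$, and put $\ell_*=\ell_{\theta^*}$. Then $|\theta^*|_1\le1/\sigma$, and every $g$ satisfies
$$\mathcal E(g):=\mu\big[|\ell_*|\,|g-g^*|\big]=R(g)+\theta^*\cdot D(g)-R^*.\tag{2}$$

*Proof.* The set of pairs $(D(g),R(g))$ is convex, and it is compact by weak-* compactness in $L^\infty(\mu)$. So $T$ is convex and the minima defining it are attained.

The support function of $\{D(g)\}$ is $\mu(\theta\cdot\phi)_+\ge\sigma|\theta|_1$, so this set contains the cube. On the cube, $1\ge T(u)-T(0)\ge-\theta^*\cdot u$, which bounds $\theta^*$.

Finally, $g^*$ minimizes (1) at $\theta^*$. Hence, almost everywhere, it equals 1 where $\ell_*>0$ and 0 where $\ell_*<0$. This gives (2). ∎

A *pilot* is any estimate $(\hat\eta,\hat\phi)$ of $(\eta,\phi)$ computed from a first sample of size $n$. Our learners use one or two further independent labeled samples of size $n$. Splitting a single sample instead changes only constants. Define $\hat\ell_\theta=2\hat\eta-1-\theta\cdot\hat\phi$ and
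$$e=2|\hat\eta-\eta|+|\hat\phi-\phi|_\infty,\qquad \Lambda=\mu\big(16\sigma^{-2}e-|\ell_*|\big)_+ .$$
Here $|\cdot|_\infty$ is the maximum norm on $\mathbb R^r$, so $e$ is a function of $w$. Note that $|\hat\ell_\theta-\ell_\theta|\le\max(1,|\theta|_1)\,e$.

**Lemma 2.** Suppose $\sigma>0$.

(a) We have $\Lambda\le16\sigma^{-2}\mu e$. If $\mu e>\sigma/4$, then $\Lambda\ge1$.

(b) Assume the margin condition
$$\mu(|\ell_*|\le t)\le C_0t^\gamma\quad\text{for all }t>0.\tag{3}$$
If $E[e(w)^{\gamma+2}]\le\varepsilon^{\gamma+2}$ for almost every $w$, then $E\Lambda\le C\varepsilon^{1+\gamma}$, where $C=C(C_0,\gamma,\sigma)$.

*Proof.* (a) The first claim is immediate. Since $\mu\phi_i=0$ and $\mu|\phi_i|\le2$, we have $\sigma\le1$ and $\mu|\ell_*|\le3/\sigma$. So $\mu e>\sigma/4$ gives $\Lambda\ge4/\sigma-3/\sigma\ge1$.

(b) Put $v=16\varepsilon/\sigma^2$. The expected integrand is at most $v\min\{1,(v/|\ell_*|)^{\gamma+1}\}$. Splitting the range of $|\ell_*|$ at the points $2^jv$ gives
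$$E\Lambda\le C_0v^{1+\gamma}\Big(1+\sum_{j\ge0}2^{(j+1)\gamma-j(\gamma+1)}\Big).\qquad∎$$

## 3. The median rule

Sections 3 and 4 concern the basic setting. Put $p_s=P(S=s,Y=1)$. Then $D(g)=Q_1g-Q_0g$, $\phi=(2s-1)\eta/p_s$ and $\sigma=1$.

The classifiers $1_{\{s=1\}}$ and $1_{\{s=0\}}$ have disparities $\pm1$ and risks summing to 1, so $\Omega(1)\le1$. As $\Omega$ is even, convex and zero at $0$, it is nondecreasing on $[0,1]$ and
$$0\le\Omega(u)\le|u|.\tag{4}$$

Take any pilot $\hat\eta\in[0,1]$, $\hat p_s>0$, and set $\hat\phi=(2s-1)\hat\eta/\hat p_s$. Define the *critical value*
$$V(x,s)=(2s-1)\,\hat p_s\,\big(2-1/\hat\eta(x,s)\big)\in[-\infty,\infty].$$
For $\theta\in[-\infty,\infty]$ and $\xi\in[0,1]$, let
$$g_{\theta,\xi}=\begin{cases}1_{\{V>\theta\}}+(1-\xi)1_{\{V=\theta\}},&s=1,\\ 1_{\{V<\theta\}}+\xi1_{\{V=\theta\}},&s=0.\end{cases}$$
For finite $\theta$, this classifier equals 1 where $\hat\ell_\theta>0$ and 0 where $\hat\ell_\theta<0$. It is the family of [1] with randomized ties.

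Let $Q=(Q_0+Q_1)/2$ and $F(\theta,\xi)=Q(V<\theta)+\xi Q(V=\theta)$. Direct substitution gives
$$D(g_{\theta,\xi})=1-2F(\theta,\xi).\tag{5}$$
So equal opportunity says that $\theta$ is a median of $V$ under $Q$.

**The rule.** Let $n_s$ be the number of positives of group $s$ in the second sample. Let $m$ be the largest odd integer not exceeding $\min(n_0,n_1)$. If $m=-1$, output $\hat g=0$. Otherwise:

1. For $i=1,\dots,m$, choose a group by a fair coin and let $W_i$ be the $i$-th positive of that group. Draw $\xi_i$ uniformly from $[0,1]$. All draws are independent.
2. Let $(\hat\theta,\hat\xi)$ be the median of the pairs $(V(W_i),\xi_i)$ in lexicographic order.
3. Output $\hat g=g_{\hat\theta,\hat\xi}$.

If $\hat\eta(W)$ has no atoms, the output takes values in $\{0,1\}$ almost everywhere.

**Theorem 1.** Let $Z=D(\hat g)$. The following hold for every $P$, every $n$ and every pilot.

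(a) Given the pilot and $m\ge1$, the variable $(1-Z)/2$ has law $\mathrm{Beta}(\frac{m+1}2,\frac{m+1}2)$. Moreover,
$$EZ=0,\qquad EZ^2\le\frac2{np},\qquad P(|Z|>t\mid m)\le2\exp(-mt^2/2).$$

(b) The excess risk satisfies
$$0\le ER(\hat g)-R^*\le\tfrac32E\Omega(Z)+2E\Lambda+10\exp(-np/9).$$

The proof compares $\hat g$ with the best classifier of the same disparity. It never requires $\hat\theta$ to be close to $\theta^*$, so no growth condition is needed.

**Lemma 3.** Suppose $\mu e\le1/4$, and let $g=g_{\theta,\xi}$ satisfy $|D(g)|\le1/2$. Then $|\theta|\le8$. Every classifier $g'$ with $\theta\,(D(g)-D(g'))\ge0$ satisfies
$$R(g)-R(g')\le\tfrac12\mathcal E(g)+\tfrac12\mathcal E(g')+\Lambda.$$

*Proof.* Where $|V|>8$ we have $|\hat\phi|<1/8$, hence $|\phi|\le1/8+e$. Since $Q$ has density $|\phi|/2$, it follows that $Q(|V|>8)\le3/16$. By (5), $|\theta|>8$ would force $|D(g)|\ge5/8$. Thus $|\theta|\le8$.

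Pointwise, $\hat\ell_\theta(g-g')\ge0$. By (1) and the hypothesis on $g'$,
$$R(g)-R(g')\le\mu[\ell_\theta(g'-g)]\le\mu[(\ell_\theta-\hat\ell_\theta)(g'-g)]\le8\mu[e|g-g'|].$$
Now use $|g-g'|\le|g-g^*|+|g'-g^*|$ together with
$$8e\,x\le\tfrac12|\ell_*|\,x+\tfrac12(16e-|\ell_*|)_+\qquad(0\le x\le1).\qquad∎$$

*Proof of Theorem 1.* (a) Condition on the pilot and on $n_0,n_1$. The $W_i$ are i.i.d. with law $Q$. By the randomized probability integral transform [9], the variables $U_i=F(V(W_i),\xi_i)$ are i.i.d. uniform. Since $F$ is nondecreasing in lexicographic order, (5) gives
$$Z=1-2U_{((m+1)/2)}.$$
This proves the Beta law. In particular, $Z$ is symmetric with conditional variance $1/(m+2)$. If $m=-1$, then $Z=0$. Hence
$$EZ^2\le\sum_sE\frac1{n_s+1}\le\frac2{np}.$$
The tail bound is Hoeffding's inequality for the number of $U_i$ below $(1\pm t)/2$.

(b) By (2) and $EZ=0$, the excess risk equals $E\mathcal E(\hat g)$. We claim that when $m\ge1$ and $|Z|\le1/2$,
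$$\mathcal E(\hat g)\le3\big(T(Z)+\theta^*Z-T(0)\big)+2\Lambda.\tag{6}$$
The bracket is nonnegative, and $\mathcal E\le2$ always. So (6) follows from Lemma 2(a) when $\mu e>1/4$.

Otherwise, let $g'$ attain $T(Z)$. The bracket equals $\mathcal E(g')$, and $R(\hat g)-R(g')=\mathcal E(\hat g)-\mathcal E(g')$. Lemma 3 then rearranges to (6).

By symmetry of $Z$, the bracket has mean $\frac12E\Omega(Z)$. The event excluded from (6) contributes at most
$$4E\exp(-m/8)\le4\exp(1/8)\sum_sE\exp(-n_s/8)\le10\exp(-np/9).\qquad∎$$

**Consequence for the theorem of [1].** Let $\hat p_s=(1+n_s')/(n+1)$, where $n'_s$ counts the positives of group $s$ in the pilot sample. Then
$$e\le(2+1/p)|\hat\eta-\eta|+\max_s|1/\hat p_s-1/p_s|.\tag{7}$$
The last term is $O(n^{-1/2})$ in every $L^q$ with $q<\infty$. Indeed, $|1/\hat p_s-1/p_s|\le2|\hat p_s-p_s|/p^2$ when $\hat p_s\ge p_s/2$. The opposite event has exponentially small probability, and $1/\hat p_s\le n+1$ always.

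Theorem 1, (4) and Lemma 2(a) therefore give, for every $P$,
$$ED(\hat g)=0,\qquad E|D(\hat g)|\le\sqrt{\frac2{np}},\qquad ER(\hat g)-R^*\le C_p\big(E\mu|\hat\eta-\eta|+n^{-1/2}\big).$$
This implies the conclusion of [1] without its continuity and positivity assumptions and without unlabeled data. On $\mathbb R^d$, Stone's theorem [10] supplies an estimator with $E\mu|\hat\eta-\eta|\to0$ for every $P$. The rule is then universally consistent.

### Positive tolerance

Let $R^*_\alpha=\min_{|u|\le\alpha}T(u)$. Condition on the pilot and on $m\ge1$. Fix $\delta\in(0,1)$, put $z=\sqrt{2\log(2/\delta)/m}$, and suppose $2z\le\alpha\le1/2$.

Among the pairs $(V(W_i),\xi_i)$, let $\zeta_\pm$ be those of ranks $\lceil m(1\pm(\alpha-z))/2\rceil$. Let $\hat g_\alpha=g_{\theta,\xi}$, where $(\theta,\xi)$ is the middle one of $\zeta_-$, $(0,0)$ and $\zeta_+$.

Let $g^*$ now attain $R^*_\alpha$, and put $u^*=D(g^*)$. First-order optimality gives a subgradient $-\theta^*$ of $T$ at $u^*$ with $\theta^*(u-u^*)\le0$ for all $|u|\le\alpha$. In the next theorem only, $\ell_*$, $\mathcal E$ and $\Lambda$ refer to this pair $(g^*,\theta^*)$.

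**Theorem 2.** For every $P$ and every pilot, with probability at least $1-\delta$, we have $|D(\hat g_\alpha)|\le\alpha$ and
$$R(\hat g_\alpha)-R^*_\alpha\le3(R^*_{\alpha-2z}-R^*_\alpha)+2\Lambda\le6z+2\Lambda.$$
Lemma 2 applies to this $\Lambda$.

*Proof.* We have $\theta^*u^*\ge0$, so the subgradient inequality at $u=-\operatorname{sgn}\theta^*$ gives $|\theta^*|\le1$. The proofs of Lemmas 2 and 3 are therefore unchanged. As in Lemma 1, if $|D(g)|\le\alpha$ then
$$\mathcal E(g)=R(g)-R^*_\alpha+\theta^*(D(g)-u^*)\le R(g)-R^*_\alpha.\tag{8}$$

By the Dvoretzky–Kiefer–Wolfowitz–Massart inequality [11], with probability at least $1-\delta$ the empirical distribution function of the $U_i$ is within $z/2$ of the identity. On this event, (5) gives
$$D(g_{\zeta_-})\in[\alpha-2z,\alpha],\qquad D(g_{\zeta_+})\in[-\alpha,-\alpha+2z].$$
By monotonicity, $|D(\hat g_\alpha)|\le\alpha$.

If $\mu e>1/4$, then $\Lambda\ge1$ and the first risk bound is trivial. Otherwise let $g'$ attain $R^*_{\alpha-2z}$. The selected pair is $\zeta_-$ when $\theta>0$ and $\zeta_+$ when $\theta<0$. Hence $\theta(D(\hat g_\alpha)-D(g'))\ge0$, and Lemma 3 with (8) gives the first risk bound.

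For the second, mix $g^*$ with $1_{\{s=0\}}$ or $1_{\{s=1\}}$. A weight of at most $2z$ brings the absolute disparity to at most $\alpha-2z$ and adds at most $2z$ to the risk. ∎

## 4. Lower bounds and minimax rates

In this section learners have $n$ labeled observations and may know $\mu$. This covers any amount of unlabeled data.

**Theorem 3.** Fix $P$ and an optimal fair classifier $g^*$, and put $\tau=Q_0g^*=Q_1g^*$. Suppose $\mu(0<\eta<1,\ g^*\ne\tau)>0$. There is $c=c(P)>0$ such that, for every $n\ge1$, every exactly fair learner satisfies
$$E_PR(\hat g)-R^*\ge\Omega(c/\sqrt n).$$

The bound holds at the given $P$, with no supremum over a class. If $\Omega(u)\asymp|u|^{1+\nu}$ with $0\le\nu\le1$, it matches the term $E\Omega(Z)$ of Theorem 1 up to a constant.

*Proof.* We use completeness of the binomial family, in the sense of Lehmann and Scheffé [12].

*Step 1: a family with fixed marginal.* After exchanging the groups if necessary, choose $b\in(0,1)$ and a set $A\subset\{s=1,\ 0<\eta\le b\}$ of positive measure on which $g^*-\tau$ has a constant nonzero sign. Put
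$$I(g)=\mu[1_A\eta\,(g-Q_0g)],$$
so that $I(g^*)\ne0$.

For $0<t\le1$, let $P_t$ have marginal $\mu$ and regression function $t\eta/b$ on $A$ and $\eta$ elsewhere. Then $P_b=P$, and $Q_0$ does not depend on $t$. Writing $p_1(t)$ and $D_t$ for the quantities under $P_t$, we have
$$p_1(t)D_t(g)=p_1D(g)+(t/b-1)I(g).\tag{9}$$

*Step 2: completeness.* Generate $n+1$ observations from $P_t$ as follows. Draw them from $P_1$, draw independent $B_1,\dots,B_{n+1}\sim\mathrm{Bernoulli}(t)$, and multiply the $i$-th label by $B_i$ if $W_i\in A$. Train $\hat g$ on the first $n$ observations. Put $h=g^*-\hat g$ and
$$\Psi=Y_{n+1}S_{n+1}\big(h(W_{n+1})-Q_0h\big).$$
Exact fairness under $P_t$ and (9) give $E_t\Psi=(t/b-1)I(g^*)$.

Let $N=\sum_iB_i$. The function $E_t[\Psi\mid N]$ does not depend on $t\in(0,1)$. The polynomials $t^k(1-t)^{n+1-k}$ are linearly independent, so
$$E[\Psi\mid N]=\Big(\frac N{(n+1)b}-1\Big)I(g^*).$$
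From now on take $t=b$. By Jensen's inequality and the central limit theorem, there is $c>0$ such that for all $n$,
$$E\Psi_+\ge\frac{|I(g^*)|}{2b}\,E\Big|\frac N{n+1}-b\Big|\ge\frac{p_1c}{\sqrt n}.\tag{10}$$

*Step 3: splitting the error.* Define $f(w)=E[h(w)_+]$ and $f'(w)=E[(-h(w))_+]$. Then $0\le f\le g^*$ and $0\le f'\le1-g^*$. Put $u=Q_1f+Q_0f'$. The definition of $\Psi$ gives $E\Psi_+\le p_1u$, so $u\ge c/\sqrt n$ by (10).

Let $g^-$ equal $g^*-f$ on group 1 and $g^*+f'$ on group 0. Let $g^+$ equal $g^*+f'$ on group 1 and $g^*-f$ on group 0. Both are classifiers, $D(g^-)=-u$, and
$$g^++g^-=g^*+E\hat g.$$
The right side has zero disparity, so $D(g^+)=u$. Since $R$ is affine,
$$ER(\hat g)-R^*=R(g^+)+R(g^-)-2R^*\ge\Omega(u)\ge\Omega(c/\sqrt n).\qquad∎$$

**Example.** Under $P^\circ$, let $S$ be a fair coin independent of $(X,Y)$. Let $X$ be uniform on two separated unit cubes, with $\eta=3/4$ on one and $\eta=1/4$ on the other. The Bayes classifier is fair, $\tau=3/4$ and $|\phi|\le3$. Thus
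$$R(g)-R^*=\tfrac12\mu|g-g^*|\ge|D(g)|/6,$$
and $\Omega(u)\ge|u|/3$. Every exactly fair learner has excess risk at least $c/\sqrt n$ at $P^\circ$.

The same example shows that the order of $E|D(\hat g)|$ in Theorem 1 is optimal among all accurate learners; compare [13]. Suppose a learner's expected excess risk at $P^\circ$ is below a small enough constant. Since $I$ is continuous in $L^1(\mu)$, Markov's inequality gives $|I(\hat g)|\ge|I(g^*)|/2$ with probability at least $3/4$. Take $t=b+c'/\sqrt n$, with $c'$ so small that the two sample laws are within $1/4$ in total variation. Then (9) gives, for some $c''>0$,
$$P^\circ\big(|D(\hat g)|\ge c''/\sqrt n\big)+P_t\big(|D_t(\hat g)|\ge c''/\sqrt n\big)\ge1/2.$$

### Minimax rates

Let $\mathcal P$ be the class of laws with $X\in\mathbb R^d$ that satisfy the following conditions with fixed constants.

- The probability $p$ is bounded below, and (3) holds for some choice of $\theta^*$.
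- Each $\eta(\cdot,s)$ lies in a $\beta$-Hölder ball.
- Each law of $X$ given $S=s$ satisfies the strong density condition of [14]. That is, its support lies in a fixed compact set, its density is bounded above and below on the support, and the support fills a fixed fraction of every ball of radius at most $r_0$ centered in it.

Let $\mathcal P'\subset\mathcal P$ be the subclass where $\Omega(u)\le Lu^2$. Such a bound holds, for instance, when $T$ has a Lipschitz derivative near $0$. For the lower bounds, the constants defining the classes are taken sufficiently loose, depending only on $\beta,\gamma,d$.

**Theorem 4.** Let $\beta,\gamma>0$ with $\beta\gamma\le d$. With infima over exactly fair learners,
$$\inf_{\hat g}\sup_{\mathcal P}\big(ER(\hat g)-R^*\big)\asymp n^{-\frac{\beta(1+\gamma)}{2\beta+d}}+n^{-1/2}.$$
If also $\gamma\le1$, then
$$\inf_{\hat g}\sup_{\mathcal P'}\big(ER(\hat g)-R^*\big)\asymp n^{-\frac{\beta(1+\gamma)}{2\beta+d}}.$$
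The median rule attains both rates without knowing $\mu$, $\gamma$ or $L$.

*Proof. Upper bounds.* Under the Hölder and strong density conditions, [14, Theorem 3.2] gives a local polynomial estimator with values in $[0,1]$ such that
$$P(|\hat\eta(x)-\eta(x)|\ge t)\le C_1\exp(-C_2t^2/\varepsilon_n^2)$$
for all $t>0$ and almost every $x$. Apply it within each group. Each group has at least $np/2$ observations except with exponentially small probability. By (7) and Lemma 2(b), $E\Lambda=O(\varepsilon_n^{1+\gamma})$.

By Theorem 1(a) and (4), $E\Omega(Z)$ is $O(n^{-1/2})$ on $\mathcal P$ and $O(1/n)$ on $\mathcal P'$. Since $1/n\le\varepsilon_n^{1+\gamma}$, Theorem 1(b) gives both upper bounds.

*Lower bounds.* The law $P^\circ$ lies in $\mathcal P$ and gives the term $n^{-1/2}$. For the other term we adapt the Assouad construction of [14] so that it has no mass on the decision boundary. Let $S$ be a fair coin independent of $(X,Y)$. The Bayes classifier is then fair, and we may take $\theta^*=0$.

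Put $h=n^{-1/(2\beta+d)}$, $a=d/\gamma\ge\beta$ and $\rho=h\lceil h^{\beta/a-1}\rceil$. Then $\rho\le2$ and $\rho^d\asymp h^{\beta\gamma}$. Partition $[-\rho,\rho]^d$ into cubes of side $h$ with centers $z_j$, and let $H_j$ be the concentric cubes of side $h/2$.

Let $X$ be uniform on the union of the $H_j$, the shell $\{3\rho\le|x|_\infty\le7\}$, and, if $\gamma\le1$, the cube $G=[9,10]^d$. The strong density condition holds uniformly in $n$. For balls centered in some $H_j$, the small cubes fill a fixed fraction at radii $O(\rho)$, and the shell does so at larger radii. For other centers the condition is immediate.

Fix a smooth $\psi$ supported in $(-\frac12,\frac12)^d$ and equal to 1 on $[-\frac14,\frac14]^d$. Fix a smooth $\chi$ equal to 0 on $[-2,2]^d$ and to 1 outside $(-3,3)^d$. For signs $\omega_j$ and a small constant $c$, define on $[-8,8]^d$
$$\eta_\omega(x)=\tfrac12+c\sum_j\omega_jh^\beta\psi\Big(\frac{x-z_j}h\Big)+c\,|x|_2^a\,\chi(x/\rho).$$
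On $G$ put $\eta_\omega=\frac12+c(x_1-\frac{19}2)$, and join the pieces by fixed smooth cutoffs. For small $c$, all values lie in $[\frac14,\frac34]$. We check the remaining conditions.

- *Smoothness.* The bumps have disjoint supports and bounded Hölder norms by scaling. The order-$k$ derivatives of the last term are $O(|x|^{a-k})$ uniformly in $\rho$. Since $a\ge\beta$, its Hölder norm is also bounded.
- *Margin.* On the $H_j$ we have $|2\eta_\omega-1|=2ch^\beta$, and their total mass is $O(h^{\beta\gamma})$. For $t\le1$, the shell contributes $O(t^{d/a})=O(t^\gamma)$ to (3). When present, $G$ contributes $O(t)=O(t^\gamma)$.
- *Curvature, when $\gamma\le1$.* Flip the predictions for group 1 on a slab of $G$ of width $v$ on either side of $x_1=19/2$. This changes $D$ by an amount of order $v$, with either sign, and costs $O(v^2)$. Together with (4), this gives $\Omega(u)\le Lu^2$.

Changing one sign changes the sample law by Kullback–Leibler divergence $O(c^2nh^{2\beta+d})=O(c^2)$. For small $c$, the total variation distance is therefore at most $1/2$. The excess risk is at least a constant times
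$$h^\beta\sum_j\int_{H_j}\big|\hat g-1_{\{\omega_j=1\}}\big|\,d\mu.$$
Averaging over $\omega$ and pairing opposite values of each $\omega_j$ bounds its expectation below by a constant times $h^\beta\rho^d\asymp\varepsilon_n^{1+\gamma}$. The marginal $\mu$ does not depend on $\omega$, so knowing it does not help. ∎

## 5. Equalized odds, several groups, and blind classifiers

Identity (5) is special to the basic setting. In general we cancel the disparity with a determinant. Let $R_c=\min\{P(Y=0),P(Y=1)\}$ be the risk of the best constant classifier.

**Theorem 5.** Fix any of the three criteria, any $K$, either setting, and any pilot. The learner constructed below satisfies (a)–(c).

(a) It is exactly fair, and $E|D(\hat g)|_\infty\le C_K/\sqrt{np}$ for every $P$ and $n$.

(b) If $\sigma>0$, then $ER(\hat g)-R^*\le E\Lambda+C_{K,p,\sigma}\,n^{-1/2}$.

(c) If $\sigma=0$, then $ER(\hat g)\to R_c$.

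(d) If $\sigma=0$, every exactly fair learner has $ER(\hat g)\ge R_c$ for every $n$. In the aware setting, $\sigma=0$ also implies $R^*=R_c$.

Since $dQ_j/d\mu=P(\text{cell }j\mid W)/P(\text{cell }j)$, Stone's theorem and the argument for (7) give pilots on $\mathbb R^d$ with $E\mu e\to0$ for every $P$. With such a pilot, the learner has the smallest limiting risk of any exactly fair learner, at every $P$. In particular, **exact equalized odds is compatible with universal consistency** in the aware setting. Under the hypotheses of Lemma 2(b), the rate in (b) is $\varepsilon^{1+\gamma}+n^{-1/2}$.

For blind equal opportunity with two groups, $\sigma$ is the total variation distance between $Q_0$ and $Q_1$. So **exact fairness and consistency are compatible at $P$ if and only if $Q_0\ne Q_1$ or a constant classifier is optimal**.

We make no claim that this learner is computationally efficient.

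### 5.1 Construction

**Second sample.** As in [15], we optimize over mixtures of classifiers. Let $\mathcal C$ be the convex hull of the indicators
$$1\{t(2\hat\eta-1)+\theta\cdot\hat\phi>0\},\qquad (t,\theta)\in\mathbb R^{1+r}.$$
Let $\hat R$ and $\hat D$ be the empirical risk and disparity, with the mean over an empty cell set to 0. Put
$$\hat\sigma=\min_{|\theta|_1=1}\max_{g\in\mathcal C}\theta\cdot\hat D(g)\ge0.$$
The polytope $\hat D(\mathcal C)$ contains $[-\hat\sigma,\hat\sigma]^r$. Choose $f_0\in\mathcal C$ minimizing $\hat R$ subject to $\hat D=0$. Choose $f_1,\dots,f_r\in\mathcal C$ with $\hat D_i(f_k)=\hat\sigma1_{\{i=k\}}$. Write $f=(f_0,\dots,f_r)$.

**Third sample.** Let $n_j$ be its cell counts, and put $m=\lfloor\min_jn_j/(r+1)\rfloor$. If $m=0$ or $\hat\sigma<m^{-1/4}$, output the majority label of the second sample. We call this the *default*. Otherwise $\hat\sigma\sqrt m\ge1$, and we continue.

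Let $\pi$ specify a permutation of each cell. From each permuted cell take $r+1$ consecutive blocks of size $m$, numbered $0,\dots,r$. Let $D^{(l)}$ be the empirical disparity on the blocks numbered $l$. Define $r\times(r+1)$ matrices, for $1\le i\le r$ and $0\le k\le r$, by
$$A_{ik}=\frac{D_i^{(0)}(f_k)}{\hat\sigma},\qquad B_{ik}=\frac{D_i^{(i)}(f_k)}{\hat\sigma},\qquad M_{ik}=\frac{D_i(f_k)}{\hat\sigma},\qquad J_{ik}=1_{\{i=k\}}.$$
Each row of $B$ uses its own blocks. The matrix $M$ appears only in the analysis.

Let $\|\cdot\|$ be the largest $\ell^1$ norm of a row. Define the cofactor vector $c(B)\in\mathbb R^{r+1}$ by
$$c(B)\cdot v=\det\begin{pmatrix}v\\B\end{pmatrix}.$$
Put $a=\|A-J\|$, $b=\|B-A\|$ and $\rho=(1+a)^r-1$. Writing $\langle\cdot\rangle$ for the average over all $\pi$, define
$$G_\pi=\frac{c(B)\cdot f+\rho}{1+2\rho},\qquad \hat g=\frac{\langle G_\pi\rangle+\kappa}{1+2\kappa},\qquad\kappa=\frac{C_r}{\hat\sigma\sqrt m}.$$
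The constant $C_r$ is fixed in Step 1 below. The main difficulty is to keep an exactly unbiased quantity inside $[0,1]$, as with Bernoulli factories [16].

### 5.2 Proof of Theorem 5

*Step 1: $\hat g$ takes values in $[0,1]$ for every data set.* The map $c$ is linear in each row. It satisfies $Bc(B)=0$ and $c(J)=(1,0,\dots,0)$. Expanding the minors shows that $|c(B)|_1$ is at most the product of the $\ell^1$ norms of the rows. Since $\|A\|\le1+a$ and $1+a+b\le(1+a)(1+b)$, multilinearity gives
$$|c(A)-c(J)|_1\le\rho,\qquad |c(B)|_1\le(1+\rho)(1+b)^r,\tag{11}$$
$$|c(B)-c(A)|_1\le(1+\rho)\big((1+b)^r-1\big).\tag{12}$$

Define $G^0_\pi$ like $G_\pi$, with $c(A)$ in place of $c(B)$. By (11), $|c(A)\cdot f-f_0|\le\rho$, so $G^0_\pi\in[0,1]$. Using also (12),
$$|G^0_\pi-f_0|\le\min(1,2\rho)\le2^{r+1}a,\qquad|G_\pi-G^0_\pi|\le(1+b)^r-1.\tag{13}$$

Fix the data and let $\pi$ be uniform. Each entry of $\hat\sigma(B-A)$ is a signed sum of four centered means. Each mean comes from $m$ draws without replacement from a list of numbers in $[0,1]$. By Hoeffding's inequality for sampling without replacement [17], each exceeds $t$ in absolute value with probability at most $2\exp(-2mt^2)$. Hence
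$$\langle b^q\rangle\le C_{q,r}(\hat\sigma\sqrt m)^{-q}\qquad(q\ge1).$$
Since $\hat\sigma\sqrt m\ge1$, we can fix $C_r$ so that $\langle(1+b)^r-1\rangle\le\kappa$ for all data. Then $\langle G_\pi\rangle\in[-\kappa,1+\kappa]$, and so $\hat g\in[0,1]$. Moreover, (13) gives
$$\sup_w|\hat g(w)-f_0(w)|\le2\kappa+2^{r+1}\langle a\rangle.\tag{14}$$

*Step 2: proof of (a).* Let $E'$ denote expectation given the first two samples and the counts $n_j$. These determine $f$, $\hat\sigma$, $\kappa$ and whether the default is used. The default has zero disparity, so assume it is not used.

For fixed $\pi$, the rows of $B$ are independent of each other and of $A$. Their means are the rows of $M$, so $E'c(B)=c(M)$. As $D$ vanishes on constants, $D(G_\pi)=\hat\sigma Mc(B)/(1+2\rho)$. Since $\rho$ depends only on $A$,
$$E'D(G_\pi)=\hat\sigma\,E'\Big[\frac1{1+2\rho}\Big]\,Mc(M)=0.$$
Averaging over $\pi$ proves exact fairness.

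Next, $Mc(B)=(M-B)c(B)$, so (11) gives
$$|D(G_\pi)|_\infty\le\hat\sigma\|M-B\|(1+b)^r.$$
By Hoeffding's inequality, $\|M-A\|$, $\|M-B\|$ and $b$ are $O(1/(\hat\sigma\sqrt m))$ in every $L^q$ under $E'$, for $q<\infty$. Cauchy–Schwarz then gives $E'|D(\hat g)|_\infty\le C_K/\sqrt m$. Finally, $m\ge1$ implies $2(r+1)m\ge\min_jn_j+1$, and $E[1/(n_j+1)]\le1/(np)$. This proves (a).

*Step 3: proof of (b) and (c).* Condition on the pilot and let
$$\zeta=\sup_{g\in\mathcal C}\max\big\{|\hat R(g)-R(g)|,\ |\hat D(g)-D(g)|_\infty\big\}.$$
The indicators generating $\mathcal C$ have VC dimension at most $r+1$. Their expected uniform deviation on $k$ observations is therefore $O(\sqrt{(r+1)/k})$, and taking the convex hull does not increase it. Conditioning on the cell counts gives $E\zeta\le C_K/\sqrt{np}$.

The definition of $\hat\sigma$, tested with $g=1\{\theta\cdot\hat\phi>0\}$ for the lower bound, gives
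$$\sigma-\mu e-\zeta\le\hat\sigma\le\sigma+\zeta.\tag{15}$$
If $\sigma=0$, then $\hat\sigma=O_P(n^{-1/2})$. The default is then used with probability tending to one, which proves (c).

Let $\sigma>0$. By Lemma 2(a) we may assume $\mu e\le\sigma/4$. Outside an event of probability $O(n^{-1/2})$, we have $\zeta\le\sigma/4$ and $\min_jn_j\ge np/2$. Then $\hat\sigma\ge\sigma/2$ by (15), and the default is not used once $n\ge n_0(K,p,\sigma)$. Smaller $n$ are absorbed in the constant.

Apply the argument of Lemma 1 to the polytope $\{(\hat D(g),\hat R(g)):g\in\mathcal C\}$. It gives $\hat\theta$ with $|\hat\theta|_1\le2/\sigma$ such that $\hat R(f_0)\le\hat R(g)+\hat\theta\cdot\hat D(g)$ on $\mathcal C$. By (1) and $D(g^*)=0$,
$$R(f_0)-R^*\le(2+2/\sigma)\zeta+\mu[\ell_{\hat\theta}(g^*-g)]\qquad(g\in\mathcal C).$$

We evaluate this at the plug-in classifier for the midpoint $\bar\theta=(\hat\theta+\theta^*)/2$, namely $g=1\{\hat\ell_{\bar\theta}>0\}$. We have
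$$\ell_{\hat\theta}=2\ell_{\bar\theta}-\ell_*,\qquad \hat\ell_{\bar\theta}(g^*-g)\le0,\qquad \ell_*(g^*-g)=|\ell_*||g^*-g|.$$
Since $2|\ell_{\bar\theta}-\hat\ell_{\bar\theta}|\le3e/\sigma$, it follows that
$$\mu[\ell_{\hat\theta}(g^*-g)]\le\mu\big[(2|\ell_{\bar\theta}-\hat\ell_{\bar\theta}|-|\ell_*|)\,|g^*-g|\big]\le\Lambda.$$

It remains to pass from $f_0$ to $\hat g$. By the choice of $f$, we have $\|M-J\|\le(r+1)\zeta/\hat\sigma$. So $E'a=O(\zeta+n^{-1/2})$, and (14) gives $E'R(\hat g)\le R(f_0)+O(\zeta+n^{-1/2})$. Taking expectations proves (b).

*Step 4: proof of (d).* If $\sigma=0$, some $\theta\ne0$ has $\mu(\theta\cdot\phi)_+=0$. Since $\mu\phi=0$, this forces $\theta\cdot\phi=0$ almost everywhere. Write $\theta\cdot D(g)=\sum_j\alpha_jQ_jg$, with coefficients depending only on $\theta$. Then
$$\sum_j\alpha_jQ_j=0.$$
The coefficients are not all zero, because each cell outside the reference group occurs in exactly one coordinate of $D$.

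In the aware setting, different groups have disjoint supports. The relation can then hold only for equalized odds, and only if the two cells of some group have the same law. In that case every fair classifier has one common value for all its true and false positive rates. Its risk is that of a constant, so $R^*=R_c$, and (d) follows.

In the blind setting, fix $j$ with $\alpha_j\ne0$ and any point $x$. Define $P_t$ by replacing $Q_j$ with $(1-t)Q_j+t\delta_x$ and changing nothing else. For an exactly fair learner, let $\bar g_t=E_{P_t}\hat g$. Fairness under $P_t$ gives
$$0=\theta\cdot D_t(\bar g_t)=\alpha_j\,t\,\big(\bar g_t(x)-Q_j\bar g_t\big).$$
The laws $P_t$ and $P$ are within $t$ in total variation, and the sample is finite. So $\bar g_t\to\bar g_0$ uniformly as $t\to0$. Hence $\bar g_0(x)=Q_j\bar g_0$ for every $x$. Thus $\bar g_0$ is constant, and $ER(\hat g)=R(\bar g_0)\ge R_c$. ∎
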